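\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\tinv}{\mathsf t}
\newcommand{\sinv}{\mathsf s}
\newcommand{\Short}{\operatorname{Short}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The boundary of decidability for short polynomials]
{The exact boundary of decidability for short polynomials in ideals}
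\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D35; secondary 11D61, 11U05, 13F20, 13P10}
\keywords{fewnomial, sparse polynomial, radical ideal, unit equation,
Hilbert's tenth problem}

\begin{document}

\begin{abstract}
We determine how much nilpotency makes the search for short polynomials
undecidable. For polynomial ideals over $\QQ$ with $(\sqrt I)^e\subseteq I$,
the existence of a nonzero element with at most $k$ terms is decidable if and
only if $(k-2)(e-1)\le1$. The length of a shortest polynomial is computable for
radical ideals, but not for ideals defined by finitely many rational points and
a single tangent vector. The length of a shortest generating set is not
computable even for radical ideals. The algorithms use the effective Vojta
inequality of December 2026. The undecidability results do not depend on it.
\end{abstract}

\maketitle

\section{Introduction}

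For a nonzero ideal $I\subseteq\QQ[x_1,\dots,x_n]$ let $\tinv(I)$ be the
smallest number of terms of a nonzero element of $I$, and put
$\tinv(0)=\infty$. Ideals are always given by generators. Whether
$\tinv(I)\le2$ can be decided \cite{JKK}. Boege, Hofer and Kahle \cite{BHK}
proved that no algorithm decides whether $\tinv(I)\le3$, and Hofer \cite{Hofer}
extended this to every fixed bound $k\ge3$. Both reductions store a diophantine
equation in the nilpotent elements of the quotient ring. The authors of
\cite{BHK} point out that their argument depends on these nilpotents, and they
leave the problem for radical ideals open.

This paper finds the point at which undecidability sets in. For $k,e\ge1$
consider the following problem, in which the number of variables is part of the
input.
\begin{center}
$\Short(k,e)$:\quad given $I$ with $(\sqrt I)^e\subseteq I$, decide whether
$\tinv(I)\le k$.
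\end{center}
Our main result, Theorem~\ref{thm:main}, says that
\[
  \Short(k,e)\text{ is decidable}\iff(k-2)(e-1)\le1 .
\]
In the resulting table, only the first column was known before.
\begin{center}
\begin{tabular}{c|ccc}
 & $k\le2$ & $k=3$ & $k\ge4$\\ \hline
$e=1$ & decidable & decidable & decidable\\
$e=2$ & decidable & decidable & undecidable\\
$e\ge3$ & decidable & undecidable & undecidable
\end{tabular}
\end{center}

Both sides of the boundary can be sharpened. On the decidable side,
Theorem~\ref{thm:tame} computes $\tinv(I)$ whenever $I$ is an intersection of
primary ideals each of which contains all binomials of its radical. Trinomial
containment is decidable whenever $\sqrt I$ contains no binomial
(Theorem~\ref{thm:trinomial}), and for all principal ideals
(Corollary~\ref{cor:trinomial}). On the undecidable side, the smallest possible
amount of nilpotency is enough. Theorem~\ref{thm:tangent} shows that $\tinv$ is
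not computable on ideals with
\[
  \QQ[x_1,\dots,x_n]/I\;\cong\;\QQ\times\dots\times\QQ\times\QQ[\eta]/(\eta^2).
\]
Finally, one may ask for a short system of equations in place of a single short
equation. Then nilpotents are not needed at all: the least total number of terms
in a generating set is not computable for radical ideals
(Theorem~\ref{thm:generators}).

One input is very recent. The algorithms rely on the effective Vojta inequality
from the preprint \cite{OpenAI}, which we quote as Theorem~\ref{thm:vojta} and
use only to prove Proposition~\ref{prop:cosets}. The undecidability proofs are
reductions from Hilbert's 10th problem over $\ZZ$, which is undecidable by the
MRDP theorem \cite{DPR,Mat}.

\subsection*{Historical context and related work}

\subsubsection*{Short polynomials}
Derksen and Masser expected that shortest polynomials cannot be computed in
characteristic zero \cite[p.~2628]{DM}. The ideals which confirm this in
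\cite{BHK} have $e=5$. Those of \cite{Hofer} for four and five terms are
truncated at orders $17$ and $36$. In the positive direction, trinomial
containment was known to be decidable for squarefree univariate ideals
\cite[Proposition~6.1]{BHK}, by a bound of Bilu and Luca \cite{BL}. Giesbrecht,
Roche and Tilak \cite{GRT} find sparse multiples of univariate polynomials
without repeated cyclotomic factors when a bound on the height is supplied. Our
results remove the height bound for squarefree polynomials, and remove both
restrictions for trinomials. We make no claim about running time.

\subsubsection*{Unit equations}
Minimal vanishing sums of units in a function field have explicitly bounded
degree, by Brownawell and Masser \cite{BM} and Voloch \cite{Vol}. Over number
fields, Laurent \cite{Lau} showed that purely exponential equations define
finite unions of cosets, but his proof does not produce the cosets. Effective
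forms of Vojta's conjecture were announced in December 2026 \cite{AAC,OpenAI}.
Goel \cite{Goel} and Kravatskiy \cite{Krav} derived height bounds for vanishing
sums from them in their work on the Skolem problem.
Proposition~\ref{prop:cosets} is their argument, and we do not claim it as new.
Our problem differs from a unit equation in that the coefficients are unknown
and the ring is not a field.

\subsubsection*{Exponential equations}
Denef \cite{Den} and Pheidas \cite{Phe} showed how to recover multiplication
from congruences between powers of a prime. Lemma~\ref{lemma:one-equation} uses
their idea.

\subsection*{Outline of the proof}
Section~\ref{sec:blocks} shows that a short element of a primary ideal is a sum
of blocks, each of which lies in the ideal and has bounded size modulo the
monomials that are constant on the variety. For radical ideals this turns the
search for a short polynomial into the vanishing of minors of a matrix with
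exponential entries (Section~\ref{sec:radical}). For trinomials, a nilpotent
that imposes any condition forces the coefficients to have small height, and
Baker's method then bounds the exponents (Section~\ref{sec:trinomials}).

With four terms this fails, because a square-zero nilpotent placed where two
components meet can impose a bilinear equation on the exponents.
Section~\ref{sec:encoding} uses this to complete the table. In
Section~\ref{sec:tangent} we construct a finite set of points whose shortest
equations are Fermat polynomials. A tangent vector imposes one equation on their
exponents, and one such equation can express the halting problem.
Section~\ref{sec:generators} treats generating sets.

\subsection*{AI in this research}
The results and the text of this paper were produced by a large language model.
The proofs have not been formalized.

\section{Short polynomials in a primary ideal}\label{sec:blocks}

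Let $K$ be a number field and $L=K[x_1^{\pm1},\dots,x_n^{\pm1}]$. Passing from a
polynomial ideal to its extension in $L$, or from an ideal of $L$ to its
contraction, does not change $\tinv$. Neither does enlarging $K$, because an
element with support in a given set is a linear dependence among monomials. All
these operations commute with taking radicals. We use the standard algorithms
for primary decomposition, divisors on curves and $S$-unit groups without
comment. A vanishing sum is \emph{minimal} if no nonempty proper subsum
vanishes.

Call a primary ideal of $L$ \emph{split} if its radical remains prime over
$\overline\QQ$. After a computable extension of $K$, every proper ideal is an
intersection of split primary ideals. Fix a split primary ideal $\fq$ with
radical $\fp$, and let $E$ be the fraction field of $L/\fp$. Then $K$ is
algebraically closed in $E$. Renumber the variables so that $x_1,\dots,x_d$ is a
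transcendence basis of $E$. The ring
\[
  A=K(x_1,\dots,x_d)\otimes_{K[x_1,\dots,x_d]}L/\fq
\]
contains $L/\fq$ and is a finite-dimensional local algebra over
$K(x_1,\dots,x_d)$ with residue field $E$. Let $\fn$ be its maximal ideal.
Newton iteration lifts $E$ to a subalgebra, so that $A=E\oplus\fn$. We can
therefore write
\begin{equation}\label{eq:jordan}
  x^u=\xi^u\exp\nu(u)\quad\text{in }A\qquad(u\in\ZZ^n),
\end{equation}
where $\xi_i\in E^\times$ is the residue of $x_i$ and $\nu\colon\ZZ^n\to\fn$ is
additive. These data are computable. Put
\[
  \Lambda=\{u\in\ZZ^n:\xi^u\in K\},\qquad
  \chi\colon\Lambda\to K^\times,\quad\chi(u)=\xi^u .
\]
Up to units, the binomials in $\fp$ are the $x^u-\chi(u)$ with
$0\ne u\in\Lambda$. Such a binomial lies in $\fq$ exactly when $\nu(u)=0$.

We need the following weak form of the Brownawell--Masser inequality.

\begin{theorem}[\cite{BM}]\label{thm:BM}
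Let $\phi_1+\dots+\phi_r=0$ be a minimal vanishing sum of nonzero rational
functions on a smooth projective curve of genus $g$ over an algebraically closed
field of characteristic zero. If all zeros and poles of the $\phi_i$ lie in a
set of $\sigma$ points, then each $\phi_i/\phi_j$ has degree at most
$\binom r2(\sigma+2g)$.
\end{theorem}

\begin{proposition}\label{prop:blocks}
From $\fq$ and $k$ one can compute $\Lambda$, $\chi$ and a finite set
$\Delta\subseteq\ZZ^n$ with the following property. If
$\sum_{i=1}^kc_ix^{u_i}\in\fq$ with $c_i\in K$, then $\{1,\dots,k\}$ has a
partition into blocks such that
\begin{enumerate}[label=(\roman*)]
\item the subsum over each block lies in $\fq$, and
\item $u_i-u_{i'}\in\Delta+\Lambda$ whenever $i$ and $i'$ are in the same block.
\end{enumerate}
\end{proposition}

\begin{proof}
If $d=0$, then $E=K$ and $\Lambda=\ZZ^n$, and we take $\Delta=\{0\}$. Let $d>0$.
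For each $s\le d$, view $E$ as a function field in one variable over
$K(x_i:i\le d,\ i\ne s)$. Let $C_s$ be the associated smooth projective curve
over an algebraic closure of its field of constants. For $\phi\in E^\times$ let
$\deg\phi$ be the sum of the degrees of $\phi$ on $C_1,\dots,C_d$. This degree
is subadditive on sums, products and quotients. If $\deg\phi=0$, then
$\partial\phi/\partial x_s=0$ for all $s\le d$, so $\phi$ is algebraic over $K$
and hence lies in $K$.

The map which sends $u$ to the divisors of $\xi^u$ on $C_1,\dots,C_d$ is a
computable homomorphism to a free abelian group of finite rank. Its kernel is
$\Lambda$, and $2\deg\xi^u$ is the $\ell^1$-norm of the image of $u$. Hence for
each $\rho$ the set $\{u:\deg\xi^u\le\rho\}$ is a computable finite union of
cosets of $\Lambda$.

Choose a basis of $A$ over $E$. The coordinates of $\exp\nu(u)$ are polynomials
$p_\ell(u)$ in $u$ with coefficients in $E$. By \eqref{eq:jordan}, the
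polynomial $\sum_ic_ix^{u_i}$ lies in $\fq$ if and only if
\begin{equation}\label{eq:coordinates}
  \sum_ic_i\,p_\ell(u_i)\,\xi^{u_i}=0\qquad\text{for all }\ell .
\end{equation}
For $u\in\ZZ^n$, the value $p_\ell(u)$ is a rational linear combination of
finitely many fixed elements of $E$. If it is nonzero, its degree is thus at
most a computable number $\rho_0$ independent of $u$. So on each $C_s$, the
zeros and poles of the nonzero summands of any one equation
\eqref{eq:coordinates} lie in a set of at most $2k\rho_0+2\sum_j\deg\xi_j$
points.

Discard the zero summands and split each equation into minimal vanishing sums.
Theorem~\ref{thm:BM} gives a computable $\rho_1$ such that
$\deg\xi^{u_i-u_{i'}}\le\rho_1$ whenever $i$ and $i'$ occur in the same minimal
sum. Join any two indices which satisfy this inequality, and let the blocks be
the connected components of the resulting graph. Every minimal sum is contained
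in one block, so each block satisfies \eqref{eq:coordinates}. This is (i).
Within a block $\deg\xi^{u_i-u_{i'}}\le k\rho_1$, which gives $\Delta$ and (ii).
\end{proof}

When several primary ideals $\fq_j$ are present, we attach the index $j$ to all
of the above notation.

\section{Radical ideals}\label{sec:radical}

Let $h$ be the absolute logarithmic Weil height. We quote the case of rational
points of \cite[Theorem~A]{OpenAI}, in the form in which it is applied in
\cite[Proposition~2.4]{Krav}.

\begin{theorem}[Effective Vojta inequality]\label{thm:vojta}
Let $X$ be a smooth projective variety over a number field $K$, let $D$ be a
normal crossings divisor and $H$ a very ample divisor on $X$, let $S$ be a
finite set of places containing the archimedean ones, and let $\varepsilon>0$ be
rational. Fix a model of $(X,D)$ over the $S$-integers and presentations of the
heights. Then one can compute a proper closed subset $Z\subset X$ and a constant
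$C$ such that
\[
  h_{K_X+D}(x)\le N^{(1)}_S(D,x)+\varepsilon h_H(x)+C
  \qquad\text{for all }x\in X(K)\setminus Z .
\]
Here $N^{(1)}_S(D,x)$ is the sum of $\log\operatorname{Norm}(v)/[K:\QQ]$ over
the primes $v\notin S$ at which $x$ meets $D$.
\end{theorem}

\begin{proposition}\label{prop:cosets}
Consider finitely many equations $\sum_ia_i\beta_i^w=0$ in the unknown
$w\in\ZZ^m$, with $a_i\in K$ and $\beta_i\in(K^\times)^m$. Their solution set is
a computable finite union of cosets of subgroups of $\ZZ^m$.
\end{proposition}

\begin{proof}
We follow \cite[Sections~2 and~3]{Krav}. Choose $S$ such that the nonzero $a_i$
and the coordinates of the $\beta_i$ are $S$-units. Let $V\subset\Gm^r$ be the
hyperplane $1+y_1+\dots+y_r=0$ and let $V'\subset V$ be the locus where this sum
is not minimal. We claim that for every geometrically irreducible closed
$Y\subseteq V$ one can bound the height of the points of $Y\setminus V'$ whose
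coordinates are $S$-units.

This is clear if $Y$ is a point or lies in $V'$. Otherwise enlarge $K$ as
needed. By \cite[Lemma~2.1]{Krav} one can compute a resolution $X$ of the
closure of $Y$ in $(\mathbb P^1)^r$ on which the reduced preimage $D$ of the
toric boundary has normal crossings and $K_X+D$ is big. By
\cite[Lemma~2.3]{Krav} one can compute a very ample $H$ and constants $b,c$ such
that $h_H$ bounds the heights of the coordinates and $b\,h_{K_X+D}\ge h_H-c$
outside a computable divisor. Enlarge $S$ so that the resolution extends over
the $S$-integers. Then $N^{(1)}_S(D,\cdot)$ vanishes at the lifts of our points.
Theorem~\ref{thm:vojta} with $\varepsilon=1/(2b)$ bounds their height outside a
computable proper closed subset of $Y$. The claim follows by induction on
$\dim Y$.

For every solution $w$, the nonzero terms of each equation split into minimal
vanishing sums. By the claim and Northcott's theorem, the ratios of the terms in
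such a sum lie in a computable finite set. List all partitions of the terms,
together with all values of the ratios which make every part vanish. For each
choice, the vectors $w$ realizing these ratios form a coset or the empty set,
which is found by linear algebra in the group of $S$-units.
\end{proof}

\begin{definition}
An ideal is \emph{tame} if its extension to
$\overline\QQ[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a finite intersection of primary
ideals each of which contains every binomial of its radical.
\end{definition}

Radical ideals are tame, and one may add arbitrary multiplicities along
subvarieties that satisfy no binomial equation.

\begin{theorem}\label{thm:tame}
There is an algorithm which computes $\tinv(I)$ for every tame ideal $I$ over a
number field, and in particular for every radical ideal.
\end{theorem}

\begin{proof}
We may assume that $I$ is a nonzero proper ideal of $L$. Enlarge $K$ and find a
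decomposition $I=\fq_1\cap\dots\cap\fq_r$ into split primary ideals with
$\nu_j(\Lambda_j)=0$. For a radical ideal this is the absolute prime
decomposition. In general, a candidate can be checked and one exists, so an
exhaustive search terminates. It is enough to decide for a given $k$ whether
there are distinct $u_1,\dots,u_k\in\ZZ^n$ and $0\ne c\in K^k$ with
$\sum_ic_ix^{u_i}\in I$.

A \emph{pattern} consists, for each $j$, of a partition of $\{1,\dots,k\}$ into
blocks, a leader in each block, and elements
$\delta_{1j},\dots,\delta_{kj}\in\Delta_j$. Write $l(i,j)$ for the leader of the
block of $i$ in the $j$th partition. The exponents \emph{fit} the pattern if
\[
  \lambda_{ij}:=u_i-u_{l(i,j)}-\delta_{ij}\in\Lambda_j
  \qquad\text{for all }i,j .
\]
In that case the subsum over a block $b$ of the $j$th partition lies in $\fq_j$
if and only if
\begin{equation}\label{eq:block}
  \sum_{i\in b}c_i\,\chi_j(\lambda_{ij})\,x^{\delta_{ij}}\in\fq_j ,
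\end{equation}
because $\nu_j(\lambda_{ij})=0$. By Proposition~\ref{prop:blocks}, the
polynomial lies in $I$ if and only if its exponents fit some pattern for which
all conditions \eqref{eq:block} hold.

There are finitely many patterns, so fix one. The tuples $(u_1,\dots,u_k)$ which
fit it, if any, form a coset in $\ZZ^{nk}$, which we parametrize by $w\in\ZZ^m$.
Expand the finitely many residues of the $x^{\delta_{ij}}$ in a $K$-basis of
their span. Then the conditions \eqref{eq:block} become a linear system
$M(w)c=0$ in which each entry of $M(w)$ has the form $a\beta^w$. A nonzero
solution exists if and only if all $k\times k$ minors of $M(w)$ vanish.
Proposition~\ref{prop:cosets} computes the set of such $w$ as a finite union of
cosets. Whether one of these cosets contains a point at which the $u_i$ are
distinct is a question of Presburger arithmetic, and is thus decidable.
\end{proof}

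\section{Trinomials}\label{sec:trinomials}

For three terms we can allow arbitrary nilpotents, provided the radical contains
no binomial. The additional tool is a consequence of Baker's method \cite{GY}:
given $K$ and $S$, one can compute $C$ such that
\begin{equation}\label{eq:baker}
  h(y),\,h(z)\le C\max\{1,h(a),h(b)\}
\end{equation}
for all $a,b\in K^\times$ and all $S$-units $y,z$ with $1+ay+bz=0$.

\begin{theorem}\label{thm:trinomial}
For ideals $I$ over number fields with $\tinv(\sqrt I)\ge3$, it is decidable
whether $\tinv(I)=3$.
\end{theorem}

\begin{proof}
Work in $L$ and enlarge $K$ so that $I=\fq_1\cap\dots\cap\fq_r$ with split
primary ideals, each of which has a known zero in $(K^\times)^n$. In this proof
put $\Lambda=\bigcap_j\Lambda_j$.

Suppose that $1+ax^u+bx^v\in I$ is a trinomial. No $\fq_j$ contains a monomial,
so each partition from Proposition~\ref{prop:blocks} has a single block. Hence
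$u$ and $v$ lie in finitely many computable cosets of $\Lambda$. Fix these
cosets and write $u=u_0+u'$ and $v=v_0+v'$ with $u',v'\in\Lambda$, using the
representative $0$ for the coset $\Lambda$. Put
\[
  R=2+\|u'\|+\|v'\|,\qquad a_j=a\chi_j(u'),\qquad b_j=b\chi_j(v').
\]
Reduction modulo $\fp_j$ gives
\begin{equation}\label{eq:three}
  1+a_j\xi_j^{u_0}+b_j\xi_j^{v_0}=0\qquad\text{in }E_j ,
\end{equation}
where $\xi_j^u$ now denotes the residue of $x^u$ in $E_j$. All implied constants
below are computable.

We first show that $R=O(1)$ as soon as
\begin{equation}\label{eq:small}
  h(a_i)+h(b_i)=O(\log R)\qquad\text{for some }i .
\end{equation}
Let $\pi_j=\chi_j/\chi_i$ on $\Lambda$, so that $a_j=a_i\pi_j(u')$ and
$b_j=b_i\pi_j(v')$. Evaluate \eqref{eq:three} at the known zero of $\fq_j$ and
apply \eqref{eq:baker}. This shows that all $\pi_j(u')$ and $\pi_j(v')$ have
height $O(\log R)$. The homomorphism $(\pi_1,\dots,\pi_r)$ is injective, since a
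nonzero $w$ in its kernel would give a binomial $x^w-\chi_i(w)$ in $\sqrt I$. As
$\Lambda$ is torsion-free, it remains injective modulo roots of unity. Its image
consists of $S$-units, so the largest of those heights is at least a computable
positive multiple of $R-2$. Thus $R=O(\log R)$, and $R$ is bounded.

\textbf{Case 1}: $(u_0,v_0)\ne(0,0)$. For some $i$ the elements
$1,\xi_i^{u_0},\xi_i^{v_0}$ span a $K$-space of dimension at least two. Then
\eqref{eq:three} has at most one solution $(a_i,b_i)$, which we can compute. So
\eqref{eq:small} holds.

\textbf{Case 2}: $u,v\in\Lambda$, and for some $i$ the elements $\nu_i(u)$ and
$\nu_i(v)$ are not both zero. Let $s\ge1$ be maximal such that both lie in
$\fn_i^s$. From $1+a_i\exp\nu_i(u)+b_i\exp\nu_i(v)=0$ we get
\[
  1+a_i+b_i=0,\qquad a_i\nu_i(u)+b_i\nu_i(v)\in\fn_i^{s+1}.
\]
For each of the finitely many possible $(i,s)$, fix in advance a basis of the
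$K$-span of $\nu_i(\Lambda)$ modulo $\fn_i^{s+1}$. One of its coordinates is a
linear form $\lambda\colon\Lambda\to K$ with
$(\lambda(u),\lambda(v))\ne(0,0)$ and $a_i\lambda(u)+b_i\lambda(v)=0$. It
follows that $\lambda(u)\ne\lambda(v)$ and
\[
  a_i=\frac{\lambda(v)}{\lambda(u)-\lambda(v)},\qquad b_i=-1-a_i .
\]
So \eqref{eq:small} holds again.

In both cases only a computable finite list of supports remains, and each is
tested by linear algebra.

\textbf{Case 3}: $u$ and $v$ lie in the computable lattice
$\Lambda'=\{w\in\Lambda:\nu_j(w)=0\text{ for all }j\}$. The intersection of $I$
with the Laurent ring $K[\Lambda']$ is the ideal of the points
$\chi_1,\dots,\chi_r$. It is radical, so Theorem~\ref{thm:tame} decides whether
it contains a trinomial.
\end{proof}

\begin{corollary}\label{cor:trinomial}
Whether $\tinv(I)\le3$ is decidable for ideals with $(\sqrt I)^2\subseteq I$,
and for principal ideals.
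\end{corollary}

\begin{proof}
Let $(\sqrt I)^2\subseteq I$ and compute $\tinv(\sqrt I)$. If $\sqrt I$ has a
nonzero element with at most two terms, its square lies in $I$ and the answer is
yes. Otherwise Theorem~\ref{thm:trinomial} applies.

Now let $I=fL$ with $f\ne0$. If the cube of a nonunit divides $f$, then as a
polynomial in a suitable single variable every multiple of $f$ has a nonzero
triple root. By Haj\'os' lemma \cite[Lemma~2.2]{Hofer}, $\tinv(I)\ge4$.
Otherwise $(\sqrt I)^2\subseteq I$.
\end{proof}

\section{Diophantine equations in a square-zero nilradical}\label{sec:encoding}

From now on the ground field is $\QQ$. Call an integer polynomial $P$
\emph{solvable} if it has an integral zero. We use the guarded quadratic systems
of Boege, Hofer and Kahle.

\begin{lemma}[{\cite[Lemmas~4.1 and~4.2]{BHK}}]\label{lemma:guards}
From $P$ one can compute rational quadratic forms $q_1,\dots,q_M$ in variables
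$u_0,\dots,u_N$ such that
\begin{enumerate}[label=(\roman*)]
\item they have a common integral zero with $u_0=1$ if and only if $P$ is
solvable, and
\item their only common rational zero with $u_0=0$ is the origin.
\end{enumerate}
\end{lemma}

The next fact is known, see \cite[Proposition~4.10]{Hofer}. We include a short
proof.

\begin{lemma}\label{lemma:linear}
A nonzero Laurent multiple of $S_1+\dots+S_k$ has at least $k$ terms. If $k\ge3$
and it has exactly $k$ terms, then the cofactor is a unit.
\end{lemma}

\begin{proof}
The standard simplex of dimension $k-1$ is a Minkowski summand of the Newton
polytope, which therefore has at least $k$ vertices. If it has exactly $k$, it
is a simplex, and so it is homothetic to its summand. The multiple is then a
unit times $\sum_ic_iS_i^d$ with $d\ge1$ and all $c_i\ne0$. For $k\ge3$ this
polynomial is irreducible, so $d=1$.
\end{proof}

Let $k\in\{4,5\}$ and let $L$ be the Laurent ring in the variables
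$S_1,\dots,S_k$, $X_0,\dots,X_N$ and $Y_0,\dots,Y_N$. Put $T=S_4+\dots+S_k$ and
\[
  F_{u,v}=S_1+S_2X^u+S_3Y^v+TX^uY^v\qquad(u,v\in\ZZ^{N+1}).
\]
Each $F_{u,v}$ has $k$ terms and lies in the three prime ideals
\begin{align*}
  \fp_0&=(S_1+S_2+S_3+T,\ X_i-1,\ Y_i-1:0\le i\le N),\\
  \fp_1&=(S_1+S_2,\ S_3+T,\ X_i-1:0\le i\le N),\\
  \fp_2&=(S_1+S_3,\ S_2+T,\ Y_i-1:0\le i\le N).
\end{align*}
We thicken $\fr=\fp_0\cap\fp_1\cap\fp_2$ by means of two kinds of homomorphisms.
The first is
\begin{gather*}
  \psi\colon L\to(L/\fp_0)[\varepsilon_0,\dots,\varepsilon_N]/
  (\varepsilon_0,\dots,\varepsilon_N)^2,\\
  S_j\mapsto S_j,\qquad X_i\mapsto1+(S_3+T)\varepsilon_i,\qquad
  Y_i\mapsto1-(S_2+T)\varepsilon_i .
\end{gather*}
The second depends on a rational bilinear form $B(u,v)=\sum B_{ij}u_iv_j$ and on
$c\in\QQ$. Its target is an algebra of the kind used in \cite[Section~3]{BHK}.
It has the basis $1,\alpha_0,\dots,\alpha_N,\beta_0,\dots,\beta_N,\zeta$, with
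$\alpha_i\beta_j=B_{ij}\zeta$ and with all other products of the $\alpha_i$,
$\beta_j$ and $\zeta$ equal to zero. Define $\phi_{B,c}$ by
\[
  S_1\mapsto1-c\zeta,\quad S_2,S_3\mapsto-1,\quad
  S_4,\dots,S_k\mapsto\tfrac1{k-3},\quad
  X_i\mapsto1+\alpha_i,\quad Y_i\mapsto1+\beta_i .
\]
Expanding the products gives
\begin{equation}\label{eq:values}
\begin{gathered}
  \psi(F_{u,v})=(S_2+T)(S_3+T)\sum_i(u_i-v_i)\varepsilon_i,\\
  \phi_{B,c}(F_{u,v})=(B(u,v)-c)\zeta,\qquad
  \phi_{B,c}\bigl((1-X^u)(1-Y^v)\bigr)=B(u,v)\zeta .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:four-five}
Let $k\in\{4,5\}$. From $P$ one can compute an ideal $J\subseteq L$ with
$(\sqrt J)^2\subseteq J$ such that $\tinv(J)=k$ if $P$ is solvable and
$\tinv(J)>k$ otherwise.
\end{proposition}

\begin{proof}
Let $(B,c)$ run through the pairs $(u_iv_j-u_jv_i,0)$ for $i<j$, the pair
$(u_0v_0,1)$, and the pairs $(B_\ell,0)$, where $B_\ell$ is the symmetric form
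with $B_\ell(u,u)=q_\ell(u)$. The ideal
\[
  J=\fp_1\cap\fp_2\cap\ker\psi\cap\bigcap_{(B,c)}\ker\phi_{B,c}
\]
is computable by elimination. We have $\fp_0^2\subseteq\ker\psi\subseteq\fp_0$.
Each $\phi_{B,c}$ maps $\fp_1$ into the span of $\zeta$ and the $\alpha_i$, and
$\fp_2$ into the span of $\zeta$ and the $\beta_i$. It thus maps $\fr$ into
$\QQ\zeta$. Hence $\fr^2\subseteq J\subseteq\fr$.

If $P$ is solvable, take $u$ as in Lemma~\ref{lemma:guards}(i). Then
$F_{u,u}\in J$ by \eqref{eq:values}. Conversely, let $0\ne G\in J$ have at most
$k$ terms, and write $G=\sum_aS^aG_a(X,Y)$.

\textbf{Case 1}: some $G_a(1,1)$ is nonzero. Since $G\in\fp_0$, the polynomial
$G(S,1,1)$ is a nonzero multiple of $S_1+\dots+S_k$. By
Lemma~\ref{lemma:linear}, up to a unit $G=\sum_iS_im_i$ with monomials $m_i$ in
$X,Y$ and $m_1=1$. Membership in $\fp_1$ says that
\[
  S_1(1-m_2)+\sum_{j\ge4}S_j(m_j-m_3)
\]
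vanishes at $X=1$. So $m_2$ does not involve $Y$, and each $m_j$ with $j\ge4$
has the same $Y$-part as $m_3$. In the same way, membership in $\fp_2$ shows
that $m_3$ does not involve $X$ and that these $m_j$ have the same $X$-part as
$m_2$. Thus $G=F_{u,v}$. Now \eqref{eq:values} gives $u=v$, $u_0=\pm1$ and
$q_\ell(u)=0$ for all $\ell$. So $P$ is solvable, and $G$ has exactly $k$ terms.

\textbf{Case 2}: all $G_a(1,1)$ vanish. We show that this is impossible. Every
nonzero $G_a$ has at least two terms, so there are at most two of them.

Suppose there are two, $G_a$ and $G_{a'}$. One of them, say $G_a$, is a
binomial, so its gradient at $(1,1)$ is nonzero. The coefficient of a suitable
$\varepsilon_i$ in $\psi(G)$ gives a relation $S^a\lambda+S^{a'}\lambda'=0$ in
$L/\fp_0$, where $\lambda\ne0$ and $\lambda'$ are rational linear combinations
of $S_2+T$ and $S_3+T$. In the polynomial ring $\QQ[S]/(S_1+\dots+S_k)$ the
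linear forms $S_1,\dots,S_k$ are pairwise nonproportional. None is proportional
to $\lambda$ or $\lambda'$, because these vanish at the point
$(1,-1,-1,\frac1{k-3},\dots,\frac1{k-3})$. Unique factorization gives $a=a'$, a
contradiction.

So up to a unit $G=G(X,Y)$. Membership in $\fp_1\cap\fp_2$ means
$G(1,Y)=G(X,1)=0$. Arrange the coefficients of $G$ in a matrix, with rows
indexed by the exponents of $X$ and columns by those of $Y$. All row and column
sums vanish and at most five entries are nonzero. Hence there are exactly two
nonzero rows and two nonzero columns, and $G$ is a unit times $(1-X^u)(1-Y^v)$
with $u,v\ne0$. By \eqref{eq:values}, $B(u,v)=0$ for all our forms $B$. Thus $v$
is a nonzero rational multiple of $u$, and $u_0=0$, and $q_\ell(u)=0$ for all
$\ell$. This contradicts Lemma~\ref{lemma:guards}(ii).
\end{proof}

The remaining base cases are obtained by modifying the ideals of \cite{BHK}.

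\begin{proposition}\label{prop:three-six}
From $P$ one can compute Laurent ideals $J'$ and $J''$ with
$(\sqrt{J'})^3\subseteq J'$ and $(\sqrt{J''})^2\subseteq J''$ such that
$\tinv(J')=3$ and $\tinv(J'')=6$ if $P$ is solvable, while $\tinv(J')\ge4$ and
$\tinv(J'')\ge8$ otherwise.
\end{proposition}

\begin{proof}
We recall the following from \cite[Proposition~2.4 and the proof of
Theorem~4.5]{BHK}. In the Laurent ring with variables $S,T,D_1,\dots,D_N$ there
are computable ideals $J_0$ and $J_1$ such that
\begin{itemize}
\item $J_0$ contains $S+T-1$ and all $(D_i-1)(D_j-1)$, and $\tinv(J_0)=3$;
\item $J_1$ contains the cube of $(2S-1,2T-1,D_1-1,\dots,D_N-1)$;
\item $J_0\cap J_1$ contains some $1-SD^d-TD^{-d}$ if $P$ is solvable, and no
trinomial otherwise.
\end{itemize}
Let $\fp=(S+T-1,D_1-1,\dots,D_N-1)$ and $J'=J_0\cap J_1\cap\fp$. Then
$\fp^2\subseteq J_0$ and $\fp^3\subseteq J'\subseteq\fp$. Every $1-SD^d-TD^{-d}$
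lies in $\fp$, so $J'$ is as claimed.

With a new variable $y$ put
\[
  J''=(y-1)J'+(y-1)^2\fp^2 .
\]
This ideal lies between the radical ideal $(y-1)\fp$ and its square. Let
$0\ne G=\sum_iG_iy^i\in J''$ have at most seven terms. Every $G_i$ lies in
$J'+\fp^2\subseteq J_0$, so at most two of them are nonzero. Since $G$ vanishes
at $y=1$, we get $G=G_i\,(y^i-y^j)$ with $i\ne j$. The $y$-derivative at $y=1$
of any element of $J''$ lies in $J'$. So $G_i$ is a trinomial in $J'$, and $G$
has six terms. Conversely, each trinomial in $J'$ gives such a $G$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k,e\ge1$. If $(k-2)(e-1)\le1$, then $\Short(k,e)$ is decidable. Otherwise
it is many-one equivalent to the halting problem.
\end{theorem}

\begin{proof}
The inequality holds exactly when $k\le2$, or $e=1$, or $(k,e)=(3,2)$. These
cases are decidable by \cite{JKK}, Theorem~\ref{thm:tame} and
Corollary~\ref{cor:trinomial}.

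Positive instances can be enumerated by testing one support after another. In
the other cases it is therefore enough to reduce Hilbert's 10th problem to
$\Short(k,e)$. The class of instances grows with $e$, so we need only treat
$(3,3)$ and $(k,2)$ for $k\ge4$. We contract the Laurent ideals above to the
polynomial ring. The ideal $J'$ settles the case $(3,3)$.

Let $k\ge4$ and $m=\lfloor k/4\rfloor$, so that $4m\le k<8m$. Choose $(a,b)$
among $(4,5)$, $(5,6)$ and $(6,8)$ with $am\le k<bm$.
Proposition~\ref{prop:four-five} or~\ref{prop:three-six} gives an ideal $I$ with
$(\sqrt I)^2\subseteq I$ such that $\tinv(I)=a$ if $P$ is solvable and
$\tinv(I)\ge b$ otherwise. Let $\sigma=z_1+\dots+z_m$ in new variables. The
radical of $\sigma I$ is $\sigma\sqrt I$, whose square lies in $\sigma I$. The
invariant $\tinv$ is multiplicative on products of ideals in disjoint sets of
variables \cite[Lemma~2.1]{Hofer}, so $\tinv(\sigma I)=m\,\tinv(I)$ by
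Lemma~\ref{lemma:linear}. Hence $\tinv(\sigma I)\le k$ if and only if $P$ is
solvable.
\end{proof}

\section{A single tangent vector}\label{sec:tangent}

The nilradicals in the last section have square zero, but they are large. By
allowing more terms we now make the nilradical one-dimensional.

Let $k\ge12$ be even. We use $k$ vectors of variables
$x_i=(x_{i0},\dots,x_{im})$, and for $w\in\ZZ^{m+1}$ we put
\[
  F_w=x_1^w+\dots+x_k^w .
\]
Let $\epsilon=(-1,1,\dots,1)\in\Gm^{m+1}$. For a perfect matching $M$ of
$\{1,\dots,k\}$ let $T_M$ be the translated torus on which $x_j=\epsilon x_i$
for all $\{i,j\}\in M$.

\begin{lemma}\label{lemma:fermat}
Up to units, the nonzero Laurent polynomials with at most $k$ terms which vanish
on every $T_M$ are the $F_w$ with $w_0$ odd.
\end{lemma}

\begin{proof}
These $F_w$ clearly vanish on every $T_M$. For the converse, write exponents as
$\delta=(\delta_1,\dots,\delta_k)$ with $\delta_i\in\ZZ^{m+1}$. Say that $M$
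\emph{kills} $\delta$ if $\delta_i+\delta_j=0$ for all $\{i,j\}\in M$. Two
monomials are proportional on $T_M$ exactly when $M$ kills the difference of
their exponents.

Suppose that some matching kills $\delta\ne0$. Then for some $s\ge1$, exactly
$s$ of the $\delta_i$ are lexicographically positive and $s$ are negative. Every
matching which kills $\delta$ pairs the positive entries with the negative ones.
The proportion of such matchings is at most
\[
  p_s=\frac{s!}{(k-1)(k-3)\cdots(k-2s+1)} .
\]
The ratio $p_{s+1}/p_s=(s+1)/(k-2s-1)$ increases with $s$, so $\log p_s$ is
convex in $s$. The quotient $p_{k/2}/p_1$ equals $720/945$ for $k=12$, and it is
multiplied by $(k/2+1)/(k-1)<1$ when $k$ is replaced by $k+2$. Hence
\[
  p_s<p_1=\frac1{k-1}\qquad\text{for }2\le s\le k/2 .
\]

Let $G\ne0$ have at most $k$ terms and vanish on every $T_M$, and let $b$ be any
of its exponents. Each matching kills $b'-b$ for one of the at most $k-1$ other
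exponents $b'$. So equality holds in the union bound. That is, $G$ has $k$
terms, every difference $b'-b$ has exactly two nonzero entries, which are
opposite, and no matching kills two of these differences.

The positions of the nonzero entries thus give $k-1$ distinct edges on
$\{1,\dots,k\}$, no two of which are disjoint. As $k-1>3$, these edges form a
star, say with centre $1$. The difference belonging to the edge $\{1,j\}$ has an
entry $w^{(j)}\ne0$ in position $j$ and $-w^{(j)}$ in position $1$. Since $b$
was arbitrary, the difference of any two exponents of $G$ has only two nonzero
entries. This forces all $w^{(j)}$ to equal one vector $w$. So up to a unit
$G=\sum_ic_ix_i^w$ with all $c_i\ne0$. Vanishing on all $T_M$ gives
$c_i+(-1)^{w_0}c_j=0$ for all $i\ne j$. Hence $w_0$ is odd and all $c_i$ are
equal.
\end{proof}

A \emph{linear-exponential sum} is an expression
$\sum_{j=1}^r\alpha_j^w\ell_j(w)$ with $\alpha_j\in(\QQ^\times)^{m+1}$ and
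rational linear forms $\ell_j$. By a \emph{zero} of such a sum we mean a zero
$w\in\ZZ^{m+1}$ with $w_0=1$.

\begin{lemma}\label{lemma:one-equation}
There are $m$ and $r$ such that no algorithm decides whether a
linear-exponential sum with these parameters has a zero.
\end{lemma}

\begin{proof}
By the MRDP theorem there is a fixed system of equations of the forms $x=1$,
$x+y=z$ and $xy=z$, together with one equation $x=c$, whose solvability over
$\NN$ is undecidable as a function of $c\in\NN$. We pass to integer unknowns.
For each original unknown $x$ we add the equation $2^x=s$ with a new unknown
$s$, which forces $x\ge0$. We replace each equation $xy=z$ by
\begin{equation}\label{eq:product}
  2^b-1=Ax+A^2s',\qquad(2^b-1)y=Az+A^2s'',
\end{equation}
where $b,s',s''$ are new unknowns and $A$ abbreviates $2^{x+y+z+2}-1$. These
equations imply that $A$ divides $xy-z$. Since $|xy-z|<A$, they imply $xy=z$.
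Conversely, if $xy=z$, take $b=(x+y+z+2)x$. Then
$2^b=(1+A)^x\equiv1+Ax\pmod{A^2}$, and \eqref{eq:product} can be solved.

Collect the unknowns and $w_0=1$ in a vector $w$. After expansion, the system
reads $E_1(w)=\dots=E_q(w)=0$, where each $E_i$ is a sum of terms
$2^{\lambda(w)}\ell(w)$ with integral linear forms $\lambda$ and $\ell$. Put
$R=\max_s|w_s|\ge1$. We can compute an integer $C$ such that every nonzero
$E_i(w)$ is a power of $2$ times an integer of absolute value at most $2^{CR}$.
Its valuation at any odd prime then lies between $0$ and $CR$.

Choose pairwise distinct odd primes $p_{is},p'_{is}$ for $1\le i\le q$ and
$0\le s\le m$, and put
\[
  E(w)=\sum_{i=1}^qE_i(w)\prod_{s=0}^m
  \Bigl(\frac{p_{is}}{p'_{is}}\Bigr)^{(C+1)w_s}.
\]
Suppose that $E_i(w)\ne0$, and choose $s$ with $|w_s|=R$. At one of the primes
$p_{is},p'_{is}$ the $i$th summand has valuation at most $-R$, while all other
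summands are integral. So $E(w)\ne0$. Thus the zeros of $E$ are the solutions of
the system. It is a linear-exponential sum, and its numbers of terms and
unknowns do not depend on $c$.
\end{proof}

\begin{theorem}\label{thm:tangent}
There are integers $k,n$ and a finite set $Z\subset\QQ^n$ for which the
following problem is undecidable. Given $p,v\in\QQ^n$ with $v\ne0$, is there a
nonzero polynomial with at most $k$ terms in the ideal
\[
  I_{p,v}=\{f\in\QQ[x_1,\dots,x_n]:f|_Z=0,\ f(p)=0,\ \partial_vf(p)=0\}\,?
\]
Each of these ideals satisfies $\dim_\QQ\bigl(\sqrt{I_{p,v}}/I_{p,v}\bigr)=1$.
\end{theorem}

\begin{proof}
Take $m$ and $r$ from Lemma~\ref{lemma:one-equation}, adding zero terms so that
$r\ge6$. Let $k=2r$ and $n=k(m+1)$, and group the variables into $k$ vectors as
above.

Each $T_M$ has $r(m+1)$ free coordinates. Assign distinct primes to them, and
put into $Z$ the $k$ points of $T_M$ whose free coordinates are the $\ell$th
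powers of these primes, for $0\le\ell<k$. By Vandermonde's determinant, a
polynomial with at most $k$ terms which vanishes at these points vanishes on
$T_M$. Also put into $Z$ the point with $x_{k0}=1-k$ and all other coordinates
equal to $1$. There $F_w$ has the value $k-1+(1-k)^{w_0}$, which is zero only
for $w_0=1$. By Lemma~\ref{lemma:fermat}, the nonzero Laurent polynomials with
at most $k$ terms vanishing on $Z$ are, up to units, exactly the $F_w$ with
$w_0=1$.

Let $E(w)=\sum_j\alpha_j^w\ell_j(w)$ be given, where
$\ell_j(w)=\sum_s\ell_{js}w_s$. We may assume that not all $\ell_j$ are zero.
Define $\phi$ from the Laurent ring to $\QQ[\eta]/(\eta^2)$ by
\[
  x_{2j-1,s}\mapsto\alpha_{js}(1+\ell_{js}\eta),\qquad
  x_{2j}\mapsto\epsilon\alpha_j\qquad(1\le j\le r).
\]
This is evaluation at $p+\eta v$ for explicit $p\in(\QQ^\times)^n$ and $v\ne0$.
For $w_0=1$ we find
\[
  \phi(F_w)=\sum_j\bigl(\alpha_j^w(1+\ell_j(w)\eta)-\alpha_j^w\bigr)
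  =E(w)\,\eta .
\]
So $\tinv(I_{p,v})\le k$ if and only if $E$ has a zero. The last assertion holds
because the quotient by $I_{p,v}$ is the product of $\QQ[\eta]/(\eta^2)$ and
copies of $\QQ$.
\end{proof}

\begin{remark}
If the condition $\partial_vf(p)=0$ is dropped, the problem becomes decidable by
Theorem~\ref{thm:tame}. We have not tried to minimize $k$ here. The ideals in
Proposition~\ref{prop:four-five} have positive dimension, and we leave open
whether $\Short(4,2)$ is decidable for zero-dimensional ideals.
\end{remark}

\section{Short generating sets}\label{sec:generators}

For an ideal $I$ in a polynomial ring over $\QQ$, let $\sinv(I)$ be the least
total number of terms in a generating set. In contrast with $\tinv$, this
invariant does not become computable when nilpotents are excluded.

\begin{theorem}\label{thm:generators}
No algorithm computes $\sinv(I)$ for all radical ideals $I$.
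\end{theorem}

\begin{proof}
We first restate Hilbert's 10th problem in terms of parallel vectors, in the
manner of von Staudt. A straight line program turns $P=0$ into a system of
equations $\lambda\mu=\kappa$, where $\lambda,\mu,\kappa$ are integral affine
forms in the unknowns. Introduce unknown vectors $p_1,p_2\in\ZZ^2$, required to
be a basis of $\ZZ^2$, and two more vectors $p_y,p'_y$ for each unknown $y$.
Write $\parallel$ for linear dependence. The conditions
\[
  p_y\parallel p_1,\qquad p'_y\parallel p_2,\qquad p_y+p'_y\parallel p_1+p_2
\]
say that $p_y=yp_1$ and $p'_y=yp_2$ for an integer $y$. The equation
$\lambda\mu=\kappa$ then reads $\lambda p_1+p_2\parallel\kappa p_1+\mu p_2$, and
both sides are fixed integral combinations of our vectors. After renumbering, we
have computed $m\ge3$ and finitely many pairs $(a,b)\in\ZZ^m\times\ZZ^m$ such
that $P$ is solvable if and only if there are $p_1,\dots,p_m\in\ZZ^2$ with
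\begin{equation}\label{eq:parallel}
  \det(p_1,p_2)=\pm1\qquad\text{and}\qquad
  \sum_ia_ip_i\parallel\sum_ib_ip_i\quad\text{for all pairs }(a,b).
\end{equation}

Let $R=\QQ[x_0,\dots,x_m]$ and identify $\Gm^m$ with the hypersurface
$x_0x_1\cdots x_m=1$. Let $\fm\subset R$ be the ideal of the identity element,
and let $\pi=(\pi_1,\dots,\pi_m)$ consist of distinct primes. Consider the
closed subvarieties
\[
  T_0=\{x_3=\dots=x_m=1\},\qquad
  T_{a,b}=\{(\pi_is^{a_i}t^{b_i})_{i=1}^m:s,t\in\Gm\}
\]
of $\Gm^m$. No $T_{a,b}$ contains the identity, since some $w\ne0$ is orthogonal
to $a$ and $b$, and then $x^w=\pi^w\ne1$ on $T_{a,b}$. Let $J\subseteq\fm$ be
the radical ideal of the union of $T_0$ and all $T_{a,b}$. The ideal
\[
  I=JR[z]+z\fm R[z]=(J,z)\cap\fm R[z]
\]
is also radical. It is graded by the degree in $z$, and splitting generators
into homogeneous parts keeps the total number of terms. Hence
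$\sinv(I)=\sinv(J)+\tau$, where $\tau$ is the least total number of terms of
polynomials which together with $J$ generate $\fm$.

At least two such polynomials are needed, since the identity has codimension two
in $T_0$, and each has at least two terms. So $\tau=4$ if and only if there are
$w,w'\in\ZZ^m$ such that $x^w-1$ and $x^{w'}-1$ generate $\fm/J$. This means
that they cut out the reduced identity point on $T_0$ and have no common zero on
any $T_{a,b}$.

Put $p_i=(w_i,w'_i)$. The condition on $T_0$ is $\det(p_1,p_2)=\pm1$, and we
assume it. On $T_{a,b}$ the two equations are
\[
  \pi^ws^{a\cdot w}t^{b\cdot w}=1,\qquad
  \pi^{w'}s^{a\cdot w'}t^{b\cdot w'}=1 .
\]
If $\sum a_ip_i$ and $\sum b_ip_i$ are independent, they have a solution over
$\overline\QQ$. Otherwise a nontrivial integral combination $w''$ of $w$ and
$w'$ is orthogonal to $a$ and $b$. As $w$ and $w'$ are independent, we have
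$\pi^{w''}\ne1$, and there is no solution. Thus $\tau=4$ if and only if
\eqref{eq:parallel} can be satisfied. Computing $\sinv(I)-\sinv(J)$ would
therefore decide whether $P$ is solvable.
\end{proof}

\end{document}
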